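\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={16cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mar}{Mar}
\DeclareMathOperator{\Gib}{Gib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tw}{tw}

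\title{Holes, minors, and the Hammersley--Clifford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
A Markov distribution with zeros need not factor over the cliques of its
graph. We determine the obstruction for every finite graph, all finite
state spaces, and every support. The Markov log-densities, modulo sums of
clique potentials, form a cohomology group built from $j$-dimensional
holes of the graph and $(j+1)$-dimensional holes of the support. For
chordal graphs and for positive distributions, one of the two kinds of
holes is absent. For a cycle, the obstruction is exactly the second
cohomology of the support. We also solve the factorization problem for
arbitrary lattice supports, where complete minors take over the role of
cliques.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_m$ be random variables with finite state spaces
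$\calx_1,\dots,\calx_m$, indexed by $[m]=\{1,\dots,m\}$. Their joint
distribution is a function $p$ on $\calx=\calx_1\times\dots\times\calx_m$,
and $\supp(p)$ is the set on which it is positive. For $A\subseteq[m]$ we
write $x_A$ for the restriction of $x\in\calx$ to $A$, and
$S_A=\{x_A:x\in S\}$ for $S\subseteq\calx$. Fix a simple graph $G$ on
$[m]$. Its induced subgraphs are denoted $G_A$. Its cliques, including the
empty set, form a simplicial complex $\calc(G)$.

\begin{defn}
Let $p$ be a distribution on $\calx$.
\begin{enumerate}
\item It \emph{factors} according to $G$ if
$p(x)=\prod_{C\in\calc(G)}\psi_C(x_C)$ for nonnegative functions $\psi_C$.
\item A \emph{separation} of $G$ is a pair $(U,U')$ with $U\cup U'=[m]$
such that no edge joins $U\setminus U'$ to $U'\setminus U$. The
distribution is \emph{Markov} for $G$ if $X_{U\setminus U'}$ and
$X_{U'\setminus U}$ are independent given $X_{U\cap U'}$, for every
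separation.
\end{enumerate}
\end{defn}

The second condition is the global Markov property. A distribution that
factors is Markov. The best known converse statements are the following.

\begin{thm}\label{thm:known}
A Markov distribution $p$ factors according to $G$ in each of these cases.
\begin{enumerate}
\item It is positive \cite{HC}.
\item The graph $G$ is chordal \cite{Lauritzen}.
\item The variables are binary and $\supp(p)$ is a natural distributive
lattice, that is, a sublattice of $\{0,1\}^m$ containing a chain with
$m+1$ elements \cite{KS}.
\end{enumerate}
\end{thm}

Moussouris \cite{Moussouris} showed that the converse fails on the
four-cycle. Since then one has wanted to know what should replace
positivity. Geiger, Meek, and Sturmfels \cite{GMS} characterized
factorization by a condition on the support together with the equations
of a toric ideal. This leaves open when those equations follow from the
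Markov property. Chandgotia and Meyerovitch \cite{CM} asked for weaker
hypotheses and for natural parametrizations of the Markov fields that do
not factor, and Chandgotia \cite{Chandgotia} proved that on bipartite
graphs the problem is invariant under certain foldings of the support.
Lauritzen posed the problem for distributions whose support is a lattice,
as reported by Kahle and Sullivant \cite{KS}. They proved part (3) above,
even for the pairwise Markov property, and showed by an example that it
fails for lattices that are not natural.

The gap between the two properties is measured by a vector space. For a
nonempty set $S\subseteq\calx$, let $F_A$ be the space of real functions
on $S$ that depend only on $x_A$. Put
\[
\Gib(G,S)=\sum_{C\in\calc(G)}F_C,\qquad
\Mar(G,S)=\bigcap_{(U,U')}(F_U+F_{U'}),
\]
where the intersection runs over all separations. The logarithm of a
Markov distribution with support $S$ lies in the second space. If the
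distribution factors, it lies in the first. We call
\[
D(G,S)=\Mar(G,S)/\Gib(G,S)
\]
the \emph{defect}. It is the quotient of Markov by Gibbs cocycles
considered in \cite{Chandgotia}.

In this paper we compute the defect. We regard $S$ as the set of facets of
a simplicial complex $\Delta(S)$, and write $S^y$ for the support
conditioned on a partial configuration $y$. Our main result,
Theorem~\ref{thm:main}, identifies $D(G,S)$ with the degree zero
cohomology of an explicit complex, for every graph and the support of
every Markov distribution. This cohomology is assembled from the groups
\[
\Ht_j(\calc(G_A))\otimes\Ht^{j+1}(\Delta(S^y)),\qquad
j\ge1,\quad A\subseteq[m],\quad y\in S_{[m]\setminus A}.
\]
Thus a defect requires a hole in the graph and a hole of one dimension
more in the support. The vanishing of the defect in parts (1) and (2) of
Theorem~\ref{thm:known} has a single explanation. In
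Section~\ref{sec:formulas} we derive closed formulas, among them
\[
D(G,S)\cong H^2(\Delta(S))\qquad\text{if $G$ is a cycle of length at least four.}
\]
In Section~\ref{sec:lattices} we solve Lauritzen's problem for all
sublattices of products of finite chains. The interactions of a Markov
distribution then sit on complete minors of $G$. The largest possible
order of an interaction turns out to be the clique number for positive
distributions, the Hadwiger number for lattice supports, and the treewidth
plus one in general.

Some of the ideas have older relatives. The functions in
Proposition~\ref{prop:flux} are discrete versions of the Wess--Zumino
terms of field theory \cite{Witten}. A similar shift of degree by one
occurs in the inverse problem of the calculus of variations \cite{Takens}.
Peltre \cite{Peltre} studied the homology of local potentials on full
product spaces. The basis in Section~\ref{sec:lattices} extends the
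M\"obius inversion proof of the Hammersley--Clifford theorem
\cite{Grimmett}.


\section{Background on Supports}

It costs nothing to let our functions take values in an abelian group
$\Lambda$. Then $F_A=\Lambda^{S_A}$, viewed as a subgroup of
$F_{[m]}=\Lambda^S$, and $\Gib$, $\Mar$ and $D$ are defined as before.
Unless we say otherwise, $\Lambda=\rr$.

\begin{defn}
Let $S\subseteq\calx$ be nonempty.
\begin{itemize}
\item It is a \emph{Markov support} for $G$ if the following holds for
every separation $(U,U')$. Whenever $x,x'\in S$ agree on $U\cap U'$, the
configuration equal to $x$ on $U$ and to $x'$ on $U'$ lies in $S$.
\item It is \emph{feasible} if it contains every $x\in\calx$ such that
$x_C\in S_C$ for all $C\in\calc(G)$.
\end{itemize}
\end{defn}

Each clique lies on one side of each separation. Hence feasible sets are
Markov supports, and $\Gib(G,S)\subseteq\Mar(G,S)$. The next statement is
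standard; see \cite{GMS} for its second part.

\begin{prop}\label{prop:linear}
Let $p$ be a distribution with support $S$.
\begin{enumerate}
\item It is Markov if and only if $S$ is a Markov support and
$\log p|_S\in\Mar(G,S)$.
\item It factors if and only if $S$ is feasible and
$\log p|_S\in\Gib(G,S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a separation and a value of $x_{U\cap U'}$. The resulting values of
$p$ form a matrix, and conditional independence says that all such
matrices have rank at most one. This holds if and only if the nonzero
entries of each matrix fill a rectangle, on which $\log p$ is the sum of a
function of the row and a function of the column. This proves (1).

If $p=\prod\psi_C$, then $\psi_C>0$ on $S_C$, which gives both conditions
in (2). Conversely, if $\log p|_S=\sum f_C$, take $\psi_C=\exp f_C$ on
$S_C$ and $\psi_C=0$ elsewhere.
\end{proof}

So every Markov distribution with a given Markov support $S$ factors if
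and only if $S$ is feasible and $D(G,S)=0$. Feasibility can be read
directly from $S$. Our concern is the second condition.

\begin{defn}
The \emph{support complex} $\Delta(S)$ is the simplicial complex with
facets $\{(v,x_v):v\in[m]\}$ for $x\in S$. For $T\subseteq[m]$,
$A=[m]\setminus T$ and $y\in S_T$, the \emph{conditioned support} is
$S^y=\{x_A:x\in S,\ x_T=y\}$.
\end{defn}

The faces of $\Delta(S)$ are the elements of the sets $S_B$, and
$\Delta(S^y)$ is the link of the face $y$. We orient faces by increasing
index and put $\epsilon(v,B)=(-1)^{\#\{b\in B\,:\,b<v\}}$. The augmented
cochain complex of $\Delta(S)$ is then $\bigoplus_BF_B$, with $F_B$ in
degree $\#B-1$. Its differential $\delta$ has the components
$\epsilon(v,B)\colon F_B\hookrightarrow F_{B\cup v}$ for $v\notin B$.

\begin{lemma}\label{lem:join}
Let $S$ be a Markov support for $G$ and $y\in S_{[m]\setminus A}$. Then
$S^y$ is a Markov support for $G_A$. If $G_A$ has at least two components,
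then $\Ht^i(\Delta(S^y);\Lambda)=0$ for $i\le0$.
\end{lemma}

\begin{proof}
Adding $[m]\setminus A$ to both sides of a separation of $G_A$ gives a
separation of $G$, which proves the first claim. If $A$ splits into
nonempty sets $A_1$ and $A_2$ with no edge between them, it follows that
$S^y=S^y_{A_1}\times S^y_{A_2}$. Then $\Delta(S^y)$ is a join of two
complexes that both have vertices, so it is nonempty and connected.
\end{proof}

\begin{ex}\label{ex:four}
Let $G$ be the four-cycle with edges $12,23,34,14$. The support in the
counterexample of \cite{KS} is the lattice
$S=\{x\in\{0,1\}^4:x_1=x_2\}$. It is feasible. The function
$x_1x_3x_4=x_2x_3x_4$ lies in $\Mar(G,S)$, but not in $\Gib(G,S)$, whose
elements have degree at most two in $x_1,x_3,x_4$. The complex $\Delta(S)$
is the join of two disjoint edges with two $0$-spheres, so it is homotopy
equivalent to a $2$-sphere.

Moussouris's support is $\{0000,1000,1100,1110,1111,0111,0011,0001\}$. Its
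complex is a ring of eight tetrahedra, homotopy equivalent to a circle.
Each of the eight configurations is singled out by its values on one edge,
so the defect is zero. Here it is feasibility that fails.
\end{ex}


\section{Holes of the Graph and Holes of the Support}

We first explain how a pair of holes produces an element of the defect.
Write $2^A$ for the full simplex on $A$. Every $x\in S$ defines a
simplicial map $x_*\colon2^{[m]}\to\Delta(S)$ by $v\mapsto(v,x_v)$.

\begin{prop}\label{prop:flux}
Let $j\ge1$, let $c$ be a $j$-cycle of $\calc(G)$, and let $u$ be a
$(j+1)$-cocycle of $\Delta(S)$. Choose a chain $b$ of $2^{[m]}$ with
$\partial b=c$. Then the function
\[
f(x)=u(x_*b)
\]
does not depend on $b$ and lies in $\Mar(G,S)$. Its class in $D(G,S)$
depends only on the classes of $c$ and $u$.
\end{prop}

\begin{proof}
Two choices of $b$ differ by a boundary, and $u$ vanishes on boundaries.
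For a separation $(U,U')$, the complex $2^U\cup2^{U'}$ contains $\calc(G)$
and has no homology in positive dimensions. So $b$ can be chosen in this
complex, which shows $f\in F_U+F_{U'}$. If $c$ bounds in $\calc(G)$, then
$b$ can be chosen in $\calc(G)$. If $u=\delta w$, then $f(x)=w(x_*c)$. In
both cases $f\in\Gib(G,S)$.
\end{proof}

We call $f$ the \emph{flux} of $u$ through $c$. To account for the whole
defect, fluxes in all conditioned supports have to be glued together. The
following construction does this.

A \emph{diagram} $P$ assigns to each $A\subseteq[m]$ a bounded chain
complex $P_A$ of finitely generated free abelian groups, together with
compatible chain maps $P_A\to P_{A'}$ for $A\subseteq A'$. We set
\[
\Tot P=\bigoplus_{T\subseteq B\subseteq[m]}\ \bigoplus_k\
(P_{[m]\setminus T})_k\otimes F_B,
\]
and place the indicated summand in degree $\#B-\#T-k-1$. Three commuting
differentials act on this group. The map $\delta$ enlarges $B$, and the
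boundary $\partial$ of $P$ lowers $k$. The map $\delta'$ removes an
element $v$ from $T$, acting by $\epsilon(v,T)$ times the structure map of
the diagram. We make $\Tot P$ a cochain complex by
\[
d=\delta+(-1)^{\#B}\delta'+(-1)^{\#B+\#T}\partial .
\]

\begin{lemma}\label{lem:filtration}
The complex $\Tot P$ has a filtration by subcomplexes with one successive
quotient for each $A\subseteq[m]$, beginning with $A=[m]$. This quotient is
\[
\bigoplus_{y\in S_{[m]\setminus A}}P_A\otimes
\widetilde C^{\bullet}(\Delta(S^y);\Lambda),
\]
with $(P_A)_k\otimes\widetilde C^i$ in degree $i-k$. The functor $\Tot$
preserves short exact sequences and quasi-isomorphisms of diagrams.
\end{lemma}

\begin{proof}
Add the summands for one set $T$ at a time, in order of increasing size,
and let $A=[m]\setminus T$. On each quotient $\delta'$ vanishes. For
$B\supseteq T$, the group $F_B$ is the direct sum over $y\in S_T$ of the
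groups of functions on $S^y_{B\setminus T}$. After multiplying $F_B$ by
$\prod_{v\in B\setminus T}\epsilon(v,T)$, the map $\delta$ becomes the
coboundary of the complexes $\Delta(S^y)$, in degree
$i=\#(B\setminus T)-1$. This proves the first claim.

Short exact sequences of free abelian groups remain exact after tensoring.
A quasi-isomorphism of bounded complexes of free abelian groups is a
homotopy equivalence. It therefore induces quasi-isomorphisms on all the
quotients, and hence on $\Tot$.
\end{proof}

Let $K$ be a simplicial complex with vertex set $[m]$, and let $K_A$ be
its restriction to $A$. We use three diagrams attached to $K$. The first
is the relative chain complex
\[
R(K)_A=C_\bullet(2^A,K_A;\zz).
\]
It has as a basis the nonfaces $C\subseteq A$ of $K$, with $C$ in dimension
$\#C-1\ge1$. Its homology is $H_{j+1}(R(K)_A)=\Ht_j(K_A)$ for $j\ge0$. The
second is the subcomplex $W(K)_A$ that consists of all chains of dimension
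at least three and the cycles of dimension two. It carries the homology
$\Ht_j(K_A)$ with $j\ge1$. The third is the free abelian group
$Q(K)_A=\Ht_0(K_A)$, placed in dimension one. The quotient $R(K)/W(K)$ is
again a diagram of free groups, and the natural map
$R(K)/W(K)\to Q(K)$ is a quasi-isomorphism. All of this is functorial for
inclusions $K\subseteq K'$.

\begin{defn}
The \emph{obstruction complex} of $G$ and $S$ is
$\calw(G,S)=\Tot W(\calc(G))$.
\end{defn}

An element $\omega$ of $\Tot R(K)$ has components
$\omega_{T,B,C}\in F_B$, where $T\subseteq B$ and $C$ is a nonface disjoint
from $T$. If $\omega$ has degree zero, we associate to it the function
\[
\ev(\omega)=\sum_{C\notin K}\sigma_{\#C}\,\omega_{\emptyset,C,C}\in F_{[m]},
\qquad \sigma_n=(-1)^{n(n+1)/2}.
\]
For $b$ and $u$ as in Proposition~\ref{prop:flux}, the element
$b\otimes u$, placed at $T=\emptyset$, is a cocycle of degree zero in
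$\calw(G,S)$. Modulo $\Gib(G,S)$ and up to the sign $\sigma_{j+2}$, the
function $\ev(b\otimes u)$ is the flux of $u$ through $c$.


\section{The Hammersley--Clifford theorem for arbitrary supports}

The following theorem determines the defect without any assumption on the
graph or on the Markov support. For $n\in\zz$ and $A\subseteq[m]$ put
\[
E^n_A=\bigoplus_{y\in S_{[m]\setminus A}}\ \bigoplus_{j\ge1}\
\Ht_j(\calc(G_A);\rr)\otimes\Ht^{j+1+n}(\Delta(S^y);\rr),
\qquad e_n=\sum_A\dim E^n_A .
\]

\begin{thm}\label{thm:main}
Let $S$ be a Markov support for $G$. For every abelian group $\Lambda$, the
map $\ev$ induces an isomorphism
\[
H^0(\calw(G,S))\cong D(G,S).
\]
For $\Lambda=\rr$ the following hold in addition.
\begin{enumerate}
\item The defect has a filtration whose successive quotients are
subquotients of the spaces $E^0_A$, one for each $A\subseteq[m]$. Moreover
$e_0-e_{-1}-e_1\le\dim D(G,S)\le e_0$.
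\item The flux map $E^0_{[m]}\to D(G,S)$ is injective if $E^{-1}_A=0$ for
all $A\ne[m]$. It is surjective if $E^0_A=0$ for all $A\ne[m]$.
\end{enumerate}
\end{thm}

The proof has two steps. We show that the diagram $R(\calc(G))$ computes
all functions modulo $\Gib(G,S)$. We then show that the Markov property
removes exactly the contribution of $Q(\calc(G))$, that is, of the
disconnected induced subgraphs.

\begin{lemma}\label{lem:allfunctions}
For every simplicial complex $K$ with vertex set $[m]$, the map $\ev$
induces an isomorphism
\[
H^0(\Tot R(K))\cong F_{[m]}\Big/\sum_{C\in K}F_C,
\]
which is compatible with inclusions $K\subseteq K'$.
\end{lemma}

\begin{proof}
If $[m]\in K$, both sides vanish, so assume $[m]\notin K$. The complex
$\Tot R(K)$ has a summand $F_B$ for each triple $(T,B,C)$ with $C\notin K$
and $T\subseteq B\setminus C$. The differential enlarges $B$, shrinks $T$,
or shrinks $C$. Hence the summands with $B\not\subseteq C$ form a
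subcomplex. Filter it by $\#B-\#C$. On the quotients only $\delta'$
remains. For fixed $B$ and $C$ we obtain the tensor product of $F_B$ with
the augmented chain complex of the simplex on the nonempty set
$B\setminus C$. This is acyclic, and so the subcomplex is acyclic.

We may thus pass to the quotient complex. There $B\subseteq C$ and
$T=\emptyset$, and the summand for $(B,C)$ has degree $\#B-\#C\le0$. For
$g\in F_C$, let $\langle g\rangle_C$ denote $\sigma_{\#C}\,g$ in the
summand for $(C,C)$, and put $\langle g\rangle_C=0$ if $C\in K$. A summand
of degree $-1$ has $B=C\setminus v$. Since
$\sigma_n=(-1)^n\sigma_{n-1}$, an element $g\in F_B$ of that summand has
differential
\[
\pm\bigl(\langle g\rangle_C-\langle g\rangle_{C\setminus v}\bigr).
\]
So $H^0$ is the direct sum of the $F_C$ with $C\notin K$, modulo these
elements.

The assignment $\langle g\rangle_C\mapsto g$, which is $\ev$, is therefore
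well defined modulo $\sum_{C\in K}F_C$. Adding one vertex at a time shows
that $\langle g\rangle_C=\langle g\rangle_{[m]}$ in $H^0$ for every $C$
and every $g\in F_C$. Hence $g\mapsto\langle g\rangle_{[m]}$ is surjective
and kills $F_C$ for $C\in K$. It induces the inverse of $\ev$.
Compatibility with inclusions is clear from the formula for $\ev$.
\end{proof}

The next lemma is the only place where we use that $S$ is a Markov
support.

\begin{lemma}\label{lem:negative}
Let $S$ be a Markov support for $G$. Let $P$ be a diagram concentrated in
dimension one, such that $P_A=0$ unless $G_A$ has at least two components.
Then $H^n(\Tot P)=0$ for $n<0$.
\end{lemma}

\begin{proof}
In degree $n$, the quotients in Lemma~\ref{lem:filtration} have cohomology
$\bigoplus_yP_A\otimes\Ht^{n+1}(\Delta(S^y);\Lambda)$. For $n<0$ this
vanishes by Lemma~\ref{lem:join}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
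Let $K=\calc(G)$. By Lemmas~\ref{lem:filtration}
and~\ref{lem:allfunctions}, the inclusion $W(K)\subseteq R(K)$ gives an
exact sequence
\[
H^{-1}(\Tot Q(K))\longrightarrow H^0(\calw(G,S))
\xrightarrow{\ \ev\ }F_{[m]}/\Gib(G,S)
\xrightarrow{\ \rho\ }H^0(\Tot Q(K)).
\]
The first group is zero by Lemma~\ref{lem:negative}. It remains to show
that $\ker\rho=D(G,S)$.

For a separation $s=(U,U')$, let $K^s=2^U\cup2^{U'}\supseteq K$. Each
$K^s_A$ is a union of two simplices, so $W(K^s)_A$ is acyclic. The exact
sequence for $K^s$ therefore gives an isomorphism
$F_{[m]}/(F_U+F_{U'})\cong H^0(\Tot Q(K^s))$. By functoriality we have a
commutative square
\[
\begin{array}{ccc}
F_{[m]}/\Gib(G,S)&\xrightarrow{\ \rho\ }&H^0(\Tot Q(K))\\[4pt]
\downarrow&&\phantom{\iota}\downarrow\iota\\[4pt]
\bigoplus_sF_{[m]}/(F_U+F_{U'})&\xrightarrow{\ \cong\ }&
\bigoplus_sH^0(\Tot Q(K^s)).
\end{array}
\]
The kernel of the left vertical map is $D(G,S)$ by definition. So it
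suffices to prove that $\iota$ is injective.

Consider the map of diagrams $Q(K)\to\bigoplus_sQ(K^s)$ at a set $A$. If
$G_A$ has at most one component, then so does each $K^s_A$, and both sides
are zero. Otherwise let $A_1,\dots,A_r$ be the components of $G_A$. The
group $Q(K)_A$ consists of the integer combinations of the $A_i$ with
coefficient sum zero. The separation
\[
s_i=\bigl([m]\setminus(A\setminus A_i),\ [m]\setminus A_i\bigr)
\]
has $Q(K^{s_i})_A\cong\zz$, and the map to this group reads off the
coefficient of $A_i$. The separations $s_1,\dots,s_{r-1}$ together give an
isomorphism $Q(K)_A\to\zz^{r-1}$. Thus our map is split injective at each
$A$. Its cokernel $P$ is a diagram of free groups to which
Lemma~\ref{lem:negative} applies. Hence $H^{-1}(\Tot P)=0$, and $\iota$ is
injective. This proves the isomorphism.

Now let $\Lambda=\rr$. By the K\"unneth formula, the quotient for $A$ in
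Lemma~\ref{lem:filtration} has cohomology $E^n_A$ in degree $n$. The
filtration in (1) is the induced one on $H^0$. In the associated spectral
sequence, a class of degree zero can only cancel against a class of degree
$-1$ or $1$, which gives the bounds.

For (2), let $\calw'$ be the quotient of $\calw(G,S)$ by the subcomplex
with $T=\emptyset$. There is an exact sequence
\[
H^{-1}(\calw')\to E^0_{[m]}\to D(G,S)\to H^0(\calw'),
\]
whose middle map is the flux map up to a sign on each summand. Finally,
$H^n(\calw')=0$ if $E^n_A=0$ for all $A\ne[m]$.
\end{proof}

In terms of distributions we obtain a factorization theorem together with
a converse.

\begin{cor}\label{cor:factor}
Let $S$ be feasible for $G$.
\begin{enumerate}
\item If $E^0_A=0$ for all $A$, then every Markov distribution with
support $S$ factors.
\item Suppose that $E^{-1}_A=0$ for all $A\ne[m]$. If some $E^0_A$ is
nonzero, then for some $y\in S_{[m]\setminus A}$ there is a distribution
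with support $S^y$ that is Markov for $G_A$ and does not factor.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:main}(1) and
Proposition~\ref{prop:linear}. For (2), choose $y$ with a nonzero summand
in $E^0_A$. The spaces $E^{-1}_{A'}$ of the pair $(G_A,S^y)$ are summands
of those of $(G,S)$. So Theorem~\ref{thm:main}(2), applied to $(G_A,S^y)$,
gives $D(G_A,S^y)\ne0$. Exponentiate a function with nonzero class and
normalize.
\end{proof}

\begin{ex}\label{ex:classical}
If $G$ is chordal, each component of each $\calc(G_A)$ is contractible.
Then all $E^n_A$ vanish, whatever the support.

For any graph, if $j\ge1$ and $\Ht_j(\calc(G_A))\ne0$, then $j\le\#A-3$.
Indeed, the only complex on $A$ with homology in a dimension at least
$\#A-2$ is the boundary of the simplex, and for $\#A\ge3$ this is not a
clique complex. If $S=\calx$, then $\Delta(S^y)$ is a join of $\#A$
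discrete sets and has reduced cohomology only in degree $\#A-1$. So
$E^0_A=0$ for all $A$, and we recover the classical Hammersley--Clifford
theorem.
\end{ex}

\begin{rmk}
By Hochster's formula, the groups $\Ht_j(\calc(G_A))$ with $j\ge1$ are dual
to the nonlinear syzygies of the Stanley--Reisner ideal of $\calc(G)$.
Fr\"oberg \cite{Froberg} proved that there are none exactly when $G$ is
chordal. Theorem~\ref{thm:main} thus explains why the same graphs appear
in his theorem and in Theorem~\ref{thm:known}(2).
\end{rmk}


\section{Closed Formulas for the Defect}\label{sec:formulas}

In general, terms for different sets $A$ can cancel in
Theorem~\ref{thm:main}. We now treat a class of graphs and a class of
supports for which the defect is given by ordinary cohomology groups.

\begin{thm}\label{thm:cycle}
Let $G$ be the cycle $1,2,\dots,m$ with $m\ge4$, and let $S$ be a Markov
support. For every abelian group $\Lambda$ there is an isomorphism
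$H^2(\Delta(S);\Lambda)\cong D(G,S)$. It sends the class of a cocycle $u$
to the class of the function
\[
x\longmapsto\sum_{i=2}^{m-1}u(x_1,x_i,x_{i+1}).
\]
\end{thm}

\begin{proof}
For $A\ne[m]$ the graph $G_A$ is a forest, so $W(\calc(G))_A$ is acyclic.
The complex $W(\calc(G))_{[m]}$ is homotopy equivalent to $\zz$ in
dimension two, generated by $b=\sum_{i=2}^{m-1}\{1,i,i+1\}$. By
Lemma~\ref{lem:filtration}, the map $u\mapsto b\otimes u$ induces an
isomorphism $H^2(\Delta(S);\Lambda)\to H^0(\calw(G,S))$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

This parametrizes all Markov distributions on a cycle. On its support,
such a distribution is a product of edge factors and the exponential of
one flux, whose cohomology class is unique. In Example~\ref{ex:four}, the
sphere accounts for exactly one extra parameter and the circle for none.
The formula extends to many other graphs by gluing.

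\begin{lemma}\label{lem:gluing}
Let $S$ be a Markov support for $G$, and let $(U,U')$ be a separation such
that $C=U\cap U'$ is a clique. Then $S_U$ and $S_{U'}$ are Markov supports
for $G_U$ and $G_{U'}$, and
$D(G,S)\cong D(G_U,S_U)\oplus D(G_{U'},S_{U'})$.
\end{lemma}

\begin{proof}
Let $(Y,Y')$ be a separation of $G_U$. One side contains $C$, say $Y$.
Then $(Y\cup U',Y')$ is a separation of $G$. This shows that $S_U$ is a
Markov support. Conversely, separations of $G$ restrict to separations of
$G_U$ and $G_{U'}$. So $(g,g')\mapsto g+g'$ induces a map from the direct
sum to $D(G,S)$.

Choose an extension in $S_{U'}$ of every element of $S_C$. Gluing these on
gives a section $r\colon S_U\to S$ whose values on $U'$ depend only on
$x_C$. Write $f\in\Mar(G,S)$ as $g+g'$ with $g\in F_U$ and $g'\in F_{U'}$.
Then $f\circ r-g\in F_C$. From $f\in F_{Y\cup U'}+F_{Y'}$ we get
$f\circ r\in F_Y+F_{Y'}$. Hence $g\in\Mar(G_U,S_U)$. The same holds for
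$g'$, so our map is surjective. If $f\in\Gib(G,S)$, then $f\circ r$ and
therefore $g$ lie in $\Gib(G_U,S_U)$, because each clique is contained in
$U$ or in $U'$. The same holds for $g'$, so the map is injective.
\end{proof}

\begin{cor}
Suppose that $G$ is built from cycles and complete graphs by gluing along
cliques, as every outerplanar graph is. For every Markov support $S$,
\[
D(G,S)\cong\bigoplus_ZH^2(\Delta(S_Z)),
\]
where $Z$ runs over the chordless cycles of $G$ of length at least four.
\end{cor}

\begin{proof}
In Lemma~\ref{lem:gluing}, each such cycle lies in exactly one of $U$ and
$U'$. Complete graphs have no defect. Use Theorem~\ref{thm:cycle} and
induction.
\end{proof}

We next show that holes of all dimensions matter. Let $Y$ be a pure
simplicial complex of dimension $m-1$. Let $\calx_i$ be its set of faces
with $i$ vertices, and let $S(Y)$ be the set of flags
$x_1\subset\dots\subset x_m$. Then $\Delta(S(Y))$ is the barycentric
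subdivision of $Y$. The set $S(Y)$ is feasible for every graph that
contains the path $1,2,\dots,m$.

\begin{thm}\label{thm:manifold}
Let $Y$ be a closed combinatorial manifold of dimension $m-1$, and let $G$
contain the path $1,2,\dots,m$. Then the flux map is an isomorphism
\[
\bigoplus_{j\ge1}H_j(\calc(G);\rr)\otimes H^{j+1}(Y;\rr)\cong D(G,S(Y)).
\]
\end{thm}

\begin{proof}
For $A\ne[m]$, each link $\Delta(S(Y)^y)$ is a sphere of dimension
$\#A-1$. The bound $j\le\#A-3$ of Example~\ref{ex:classical} gives
$E^0_A=E^{-1}_A=0$. Apply Theorem~\ref{thm:main}(2).
\end{proof}

For instance, the graph of the octahedron and $Y=S^3\times S^2$ give a
one-dimensional defect, which comes from $H_2$ of the clique complex.

The freedom in the choice of $\Lambda$ has an algebraic use. Let $V_S$ be
the set of complex solutions, with support exactly $S$, of the quadratic
equations that express the Markov property. For a Markov support $S$, the
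proof of Proposition~\ref{prop:linear} shows that $V_S=\Mar(G,S)$ for
$\Lambda=\cc^*$. This is a closed subgroup of the torus $(\cc^*)^S$, and
$\Gib(G,S)$ is the subtorus given by the monomial parametrization of the
graphical model.

\begin{cor}
Let $G$ be a cycle of length at least four, and let $S$ be a Markov
support. Then
\[
V_S/\Gib(G,S)\cong\Hom(H_2(\Delta(S);\zz),\cc^*).
\]
In particular, the number of irreducible components of $V_S$ is the order
of the torsion subgroup of $H_2(\Delta(S);\zz)$. Every finitely generated
abelian group arises as $H_2(\Delta(S);\zz)$ for a feasible support $S$ of
the four-cycle.
\end{cor}

\begin{proof}
The isomorphism follows from Theorem~\ref{thm:cycle} and the universal
coefficient theorem, since $\cc^*$ is divisible. The group of components
of $V_S$ is its quotient by its largest divisible subgroup. That subgroup
contains $\Gib(G,S)$, which gives the count. Every finitely generated
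abelian group is $H_2(Y;\zz)$ for a finite complex $Y$ of dimension at most
three. Attaching cones to maximal faces of smaller dimension makes $Y$
pure of dimension three without changing its homotopy type. Take
$S=S(Y)$.
\end{proof}


\section{Arbitrary Lattice Supports}\label{sec:lattices}

Now let $\calx_v=\{0,\dots,d_v\}$, and let $L\subseteq\calx$ be a
\emph{lattice}, that is, a nonempty set closed under coordinatewise minima
and maxima. Lattices include the supports of all MTP$_2$ distributions,
which are those with $p(x\wedge x')p(x\vee x')\ge p(x)p(x')$. Here one
basis is adapted to all the spaces $F_A$ at once, so we can compute the
defect directly and decide feasibility as well.

A \emph{threshold at $v$} is the indicator function of a condition
$x_v\ge a$. Let $P$ be the set of nonconstant functions on $L$ that are
restrictions of thresholds. Order it by declaring $\alpha\le\beta$ if
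$\beta(x)=1$ implies $\alpha(x)=1$ on $L$.

\begin{defn}
The \emph{block} $B(\alpha)$ of $\alpha\in P$ is the set of $v\in[m]$ such
that $\alpha$ is the restriction of a threshold at $v$. Two sets of
vertices \emph{touch} if they intersect or are joined by an edge. For an
antichain $N\subseteq P$ we put $\chi_N=\prod_{\alpha\in N}\alpha$.
\end{defn}

Two thresholds at the same vertex are comparable. Hence the blocks of an
antichain are pairwise disjoint. If they are connected and touch pairwise,
they are the branch sets of a complete minor of $G$.

\begin{thm}\label{thm:lattice}
Let $L$ be a lattice and $G$ a graph.
\begin{enumerate}
\item The lattice $L$ is a Markov support if and only if it is feasible.
This holds if and only if every block induces a connected subgraph, and
$B(\alpha)$ and $B(\beta)$ touch whenever $\beta$ covers $\alpha$.
\item In that case, $\Mar(G,L)$ has as a basis the functions $\chi_N$ for
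which the blocks of $N$ form a complete minor of $G$. The subspace
$\Gib(G,L)$ has as a basis those for which some clique meets all blocks of
$N$.
\end{enumerate}
Consequently, all Markov distributions with support $L$ factor if and only
if every complete minor formed by the blocks of an antichain contains a
clique with a vertex in each branch set, or $L$ is not a Markov support.
\end{thm}

We need the following form of Birkhoff's representation theorem.

\begin{lemma}\label{lem:basis}
The map $x\mapsto I(x)=\{\alpha\in P:\alpha(x)=1\}$ is an isomorphism from
$L$ to the lattice of order ideals of $P$. The $\chi_N$ form a basis of
$\rr^L$. For each $A\subseteq[m]$, the space $F_A$ is spanned by those
$\chi_N$ for which every block of $N$ meets $A$.
\end{lemma}

\begin{proof}
Thresholds separate points and preserve minima and maxima, so $I$ is an
injective lattice homomorphism. It sends the least element of $L$ to
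$\emptyset$. It sends the least $x$ with $\beta(x)=1$ to the principal
ideal of $\beta$. Taking joins shows that $I$ is surjective.

The function $\chi_N$ is the indicator of the event that $I(x)$ contains
the ideal generated by $N$. Antichains correspond bijectively to ideals,
so these functions form a basis by triangularity. A function of $x_A$ is a
polynomial in the thresholds at vertices of $A$, and a product of elements
of $P$ equals the product of the maximal ones among them. This gives the
last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $L$ be a Markov support. Suppose that a block $B(\alpha)$ splits into
nonempty sets $B_1$ and $B_2$ that do not touch. Let $I(x)$ be the
principal ideal of $\alpha$, and let $I(x')=I(x)\setminus\{\alpha\}$. The
points $x$ and $x'$ agree outside $B(\alpha)$. So $L$ contains a point $z$
equal to $x$ on $B_1$ and to $x'$ on $B_2$. Then $\alpha(z)$ is both $1$
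and $0$, a contradiction.

Suppose next that $\beta$ covers $\alpha$ and that their blocks do not
touch. Let $I(x)$ be the principal ideal of $\beta$. Then
$I(x)\setminus\{\alpha,\beta\}$ is an ideal $I(x')$. The points $x$ and
$x'$ agree outside the two blocks. So $L$ contains a point $z$ equal to
$x$ on $B(\beta)$ and to $x'$ on $B(\alpha)$. Then $\beta(z)=1$ and
$\alpha(z)=0$, which contradicts $\alpha\le\beta$.

Conversely, assume the two conditions on the blocks, and let $x\in\calx$
satisfy $x_C\in L_C$ for all vertices and edges $C$. For $v\in B(\alpha)$,
let $\alpha^v$ be the value of $\alpha$ at any point of $L$ that agrees
with $x$ at $v$. If $u,v\in B(\alpha)$ are adjacent, one point of $L$
serves for both, so $\alpha^u=\alpha^v$. Since the block is connected, all
these values equal a single number $\alpha^*$. If $\beta$ covers $\alpha$,
then some vertex or edge meets both blocks, and the same argument gives
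$\beta^*\le\alpha^*$. Hence $\{\alpha:\alpha^*=1\}$ is an ideal $I(x')$
with $x'\in L$. For every $v$, the states $x_v$ and $x'_v$ lie in $L_v$ and
have the same value under every threshold at $v$. So $x=x'\in L$, and $L$
is feasible. Feasible sets are Markov supports, so (1) follows.

By Lemma~\ref{lem:basis}, sums and intersections of the spaces $F_A$ are
spanned by the basis elements they contain. This gives the description of
$\Gib(G,L)$. For a separation $(U,U')$, the function $\chi_N$ fails to lie
in $F_U+F_{U'}$ exactly when one block of $N$ is contained in
$U\setminus U'$ and another in $U'\setminus U$. Such a separation exists
if and only if two blocks of $N$ do not touch. This proves (2). The last
statement follows from Proposition~\ref{prop:linear}.
\end{proof}

For a natural lattice all blocks are singletons, so the minors in the
theorem are cliques. The argument then uses only the separations
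$([m]\setminus u,[m]\setminus v)$, which are the pairwise Markov
statements, and we recover the main theorem of \cite{KS}. In the first
part of Example~\ref{ex:four}, the blocks $\{1,2\}$, $\{3\}$, $\{4\}$ form
a triangle minor of the four-cycle. One result of \cite{KS} holds for all
lattices.

\begin{cor}
If a limit of distributions that factor according to $G$ has lattice
support, then it factors. In particular, the MTP$_2$ distributions that
factor according to $G$ form a closed set.
\end{cor}

\begin{proof}
The limit $p$ is Markov, so its support $L$ is feasible by
Theorem~\ref{thm:lattice}. The approximating distributions are eventually
positive on $L$, and their logarithms restrict to elements of the closed
subspace $\Gib(G,L)$. Apply Proposition~\ref{prop:linear}. The MTP$_2$
inequalities pass to limits and force a lattice support.
\end{proof}

We end by comparing how far factorization can fail under different
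assumptions on the support. The \emph{order} of a distribution is the
least $k$ such that it is a product of nonnegative functions of at most
$k$ variables each. The \emph{Hadwiger number} of $G$ is the largest $t$
such that $K_t$ is a minor of $G$, and $\tw(G)$ denotes the treewidth.

\begin{cor}
Over all finite state spaces, the largest order of a distribution that is
Markov for $G$ is
\begin{enumerate}
\item the clique number of $G$, among positive distributions;
\item the Hadwiger number of $G$, among distributions with lattice support;
\item $\tw(G)+1$, among all distributions.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bound in (1) is the Hammersley--Clifford theorem. In (2), the
proof of Theorem~\ref{thm:lattice} shows that the support is cut out by
conditions on vertices and edges. Each $\chi_N$ in $\Mar(G,L)$ is a
function of $\#N$ variables, and $\#N$ is at most the Hadwiger number. For
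(3), apply Theorem~\ref{thm:known}(2) to a chordal supergraph of $G$ with
clique number $\tw(G)+1$.

For the lower bounds, let $\mathcal B$ be a family of nonempty connected
vertex sets that touch pairwise. Take a bit $\xi_B$ for each
$B\in\mathcal B$, with joint distribution proportional to
$\exp(\prod_B\xi_B)$. Let $X_v$ be the tuple of the bits $\xi_B$ with
$v\in B$. The support is feasible because the sets $B$ are connected. One
side of each separation meets all members of $\mathcal B$, so the
distribution is Markov. A function of $x_A$ is a polynomial in the bits of
those members that meet $A$. Hence the order is at least the smallest size
of a set that meets all members.

For (1), take the vertices of a largest clique as singletons. For (2),
take the branch sets of a largest complete minor. These are disjoint, so
the support is a lattice. For (3), use the theorem of Seymour and Thomas
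\cite{ST} that there is a family $\mathcal B$ as above for which no set of
at most $\tw(G)$ vertices meets all members.
\end{proof}

On a planar graph, for example, every Markov distribution with lattice
support is a product of factors in at most four variables. For general
supports there is no such bound.


\end{document}
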